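\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Ga}{{\bf G}_a}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\A}{{\bf A}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\V}{{\mathcal V}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}

\title[Resolution of wild quotients]{Resolution of wild quotient singularities: vector groups and the adjoint quotient of $PGL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\sc Contents}
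\medskip

\noindent \ \ \ \ \ Introduction\\
\S 1. Admissible stacks and their charts\\
\S 2. The weighted blow-up\\
\S 3. Contraction of the stabilizers\\
\S 4. Proof of the main theorem\\
\S 5. The case of the symmetric group
\bigskip

\section*{Introduction}

It is an open problem whether the quotient of a smooth variety by a finite group scheme admits a resolution of singularities in characteristic $p>0$. The problem is open even for linear actions of finite groups. It is close to the general resolution problem: by de Jong [dJ], any variety becomes such a quotient after a modification and a purely inseparable extension of its function field.

Let us recall what is known. In dimension at most three there is the theorem of Cossart and Piltant [CP]. For diagonalizable stabilizers, Bergh [B] gives a functorial resolution in any dimension. Perry and Schreieder [PS] have recently reported on resolution in large characteristic; their method descends from that of Jung and works with tamely ramified covers. For wild quotients of higher dimension, the closest results we know concern groups of order $p$. Kir\'aly and L\"utkebohmert [KL] give a criterion for a quotient by ${\bf Z}/p$ to be regular. Fan and Li [FL] use it to show that, for a linear action of ${\bf Z}/p$, one weighted blow-up leaves only tame quotient singularities. Posva, R\"osler and Yasuda [PRY] resolve the linear quotients by $\alpha_p$.

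Wild stabilizers of unbounded order occur already in the invariant theory of Weyl groups. Let $k$ be algebraically closed of characteristic $p$, and let $\ft=k^n/k\cdot(1,\ldots,1)$ be the Lie algebra of a maximal torus of $PGL_n$. Then
$$
\ft/S_n\ =\ \mathfrak{pgl}_n/\!\!/PGL_n\ =\ \{\text{monic polynomials of degree } n\}/\Ga\ ,
$$
where $\Ga$ translates the variable. For $p\nmid n$ this is an affine space, as is the corresponding quotient for any root datum away from the torsion primes [D]. For $p\mid n$ the Chevalley--Shephard--Todd theorem is not available, comp. [KeM]. One can no longer normalize the second coefficient of a polynomial by a translation, and every subgroup scheme of $\Ga$ whose order divides $n$ occurs as a stabilizer. In particular, the groups $({\bf Z}/p)^r$ and $\alpha_{p^r}$ occur in one connected family.

In this paper we solve the resolution problem for a class of quotients which contains this example. There is no restriction on $p$, on the dimension, or on the order of the stabilizers, which need not be reduced.

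\begin{thm}\label{thmA}
Let $G=\Ga^d$ act properly on a smooth variety $Y$ over $k$, with quotient variety $X$. Assume that the image $X^\circ\subset X$ of the locus where $G$ acts freely is non-empty. Assume also that, for every $y\in Y(k)$, the tangent space $T_yY$ is a projective module for the stabilizer group scheme $G_y$.

Then there is a projective morphism $X^{\rm reg}\to X$ with $X^{\rm reg}$ a smooth variety, which is an isomorphism over $X^\circ$, and such that $X^{\rm reg}\setminus X^\circ$ is a divisor with simple normal crossings.
\end{thm}

The hypothesis on tangent spaces is automatic when $Y$ is a smooth Hilbert scheme of points on an affine space, on which $G$ acts by translations. This gives the following result.

\begin{thm}\label{thmB}
Let $p\mid n$ and $n\geq 5$.

a) The singular locus of $\ft/S_n$ is irreducible of dimension $n/p$. There is a projective resolution of $\ft/S_n$ which is an isomorphism over the smooth locus, and in which the inverse image of the singular locus is a divisor with simple normal crossings.

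b) The quotient $(\ft\oplus\ft)/S_n$ has a projective resolution.
\end{thm}

The construction is compatible with torus actions, and so it also applies to some coarse moduli spaces.

\begin{thm}\label{thmC}
Let $n\geq 3$. In every characteristic $p>0$, the following varieties have projective resolutions:

a) the compactification ${\bf P}(\ft)/S_n$ of $M_{0,n+1}/S_n$;

b) the moduli space of polynomial maps $\A^1\to\A^1$ of degree $n$ up to conjugation.
\end{thm}

For $p\neq 2$ and $n=2g+1$, the space $M_{0,n+1}/S_n$ is the coarse moduli space of hyperelliptic curves of genus $g$ with a marked Weierstrass point.

Let us explain the method. As in the work of Kirwan [Ki] and of Edidin and Rydh [ER], we decrease the size of the largest stabilizer step by step. Blowing up alone cannot do this, since a unipotent group has a fixed point on every exceptional fiber. We therefore choose a weighted blow-up for which the largest stabilizers act {\it trivially} on the exceptional divisor $\beta=0$. We then change the stack, but not its coarse space, by dividing the action by $\beta$. For a linear action of a group of order $p$, such weights are the ones used in [FL]. The division is an analogue for groupoids of the passage to an effective model of a group scheme [R].

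The difficulty is to find a class of stacks which is preserved by this operation. Projectivity of the tangent spaces is lost after the first step. What persists is projectivity of the tangent spaces {\it relative} to a stack of a very simple kind, defined by additive equations whose coefficients are monomials in the exceptional divisors. This relative projectivity yields an exact local normal form (Proposition \ref{chart}), in which everything can be computed.

We stress that the general problem stated at the beginning remains open. Our argument uses the hypothesis on tangent spaces in an essential way, and it does not treat arbitrary linear quotients, or $\ft^{\oplus d}/S_n$ for $d\geq 3$.

The paper is arranged as follows. In \S 1 we introduce our class of stacks and prove the normal form. The two halves of the inductive step are carried out in \S 2 and \S 3. Theorem \ref{thmA} is deduced in \S 4, and Theorems \ref{thmB} and \ref{thmC} in \S 5.

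\section{Admissible stacks and their charts}

\subsection{Conventions}
Stacks are algebraic and of finite type over $k$, and points are $k$-points. A stack $\X$ with finite diagonal has a coarse space $X$. The morphism $\X\to X$ is a proper universal homeomorphism, and its formation commutes with flat base change on $X$, cf. [KM]. The word ``locally'' will mean \'etale locally on $X$. Locally, $\X$ has a finite flat cover by an affine scheme. We denote by $H_x$ the stabilizer of a point $x$. The quotient in Theorem \ref{thmA} is by definition the coarse space of $[Y/G]$; it is assumed to be a scheme.

We will use twice the following form of the slicing criterion for flatness. Let a smooth group $W$ act on a scheme $P$, and let $U\subset P$ be defined by $\dim W$ equations. If $U\to[P/W]$ is quasi-finite at a point, then it is flat there. Indeed, the equations form a regular sequence on the corresponding fiber of the smooth morphism $P\to [P/W]$.

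\subsection{Finite subgroups of vector groups}\label{groups}
Let $H$ be a finite subgroup scheme of a vector group $W$. Every homomorphism $H\to\Ga$ extends to $W$. If $w_1,\ldots,w_r$ is a $k$-basis of $\Hom(H,\Ga)$, then the monomials
$$
w^\alpha,\qquad \alpha\in\{0,\ldots,p-1\}^r,
$$
form a basis of $\O(H)$, so that $H$ has order $p^r$, cf. [DG], IV, \S 3, no. 6. {\it From now on, multi-indices are taken in this range.} We put $|\alpha|=\sum\alpha_i$, and denote by $\epsilon_i$ the unit multi-indices.

Since $H$ is unipotent, a finite-dimensional $H$-module $T$ is projective if and only if it is a direct sum of copies of $\O(H)$. This property is preserved by restriction to subgroups and by tensor product with any module. Let $T$ be projective, and let $\lambda_1,\ldots,\lambda_b$ be linear forms on $T$ which restrict to a basis of the dual of $T^H$. Then
\begin{equation}\label{free}
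T\longrightarrow \O(H)^b,\qquad \xi\longmapsto \big(g\mapsto\lambda_j(g\xi)\big)_j
\end{equation}
is an isomorphism. Indeed, it is a map of $H$-modules of the same dimension which is injective on invariants.

\subsection{The definition}
Let $S$ be a smooth toric variety. By a {\it monomial} we mean a character of its torus. When monomials occur in a formula, we work over an open subset of $S$ on which they are regular.

Suppose given an integer $n\geq0$, a finite set $L$ containing disjoint subsets $\{1,\ldots,n\}$ and $L_1$, and monomials $m_0$ and $m_j$, $j\in L_1$. Let $W$ be the vector group with coordinates $w_1,\ldots,w_n$ and $c_j$, $j\in L$. Let $A$ be the affine space with coordinates $a_1,\ldots,a_n$ and $f_j$, $j\in L_1$. We let $W$ act on $S\times A$ by
\begin{equation}\label{action}
a_i\longmapsto a_i+w_i^p-m_0c_i\ ,\qquad f_j\longmapsto f_j+m_jc_j\ ,
\end{equation}
and put $\B=[S\times A/W]$.

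\begin{defn}\label{adm}
Let $\X$ be a stack with finite diagonal which is smooth over $S$. We call $\X$ {\it admissible} if, locally around each point $x$, there is a smooth representable $S$-morphism $\phi:\X\to\B$ to a stack as above, such that

i) the relative tangent space of $\phi$ at $x$ is a projective $H_x$-module;

ii) the restrictions of $w_1,\ldots,w_n$ to $H_x\subset W$ span $\Hom(H_x,\Ga)$.
\end{defn}

Admissibility is preserved by base change along a dominant toric morphism $S'\to S$ of smooth toric varieties.

\subsection{Charts}
Let $s,t:R\rightrightarrows U$ be a groupoid. We regard $\O(R)$ as an $\O(U)$-algebra via $s$. A {\it cocycle} is a function on $R$ which is additive for the composition of arrows.

A {\it chart of rank $r$} of $\X$, over an affine \'etale open of the coarse space which we again call $X$, is a presentation $\X=[U/R]$ by a finite flat groupoid of affine schemes, with the following data. We are given a finite set $J$ containing disjoint subsets $\{1,\ldots,r\}$ and $J_1$; cocycles $w_1,\ldots,w_r$ and $c_j$, $j\in J$; functions $f_j\in\O(U)$, $j\in J_1$; and monomials $m_0$ and $m_j$, $j\in J_1$. We require three conditions.
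\begin{itemize}
\item[a)] The $w^\alpha$ form a basis of $\O(R)$ over $\O(U)$.
\item[b)] We have $w_i^p=m_0c_i$ for $i\leq r$, and $t^*f_j=f_j+m_jc_j$ for $j\in J_1$.
\item[c)] Write $c_j=\sum_{\alpha\neq0}c_{j,\alpha}w^\alpha$. Then the functions $c_{j,\alpha}$ and $f_j$ define an \'etale morphism $U\to S\times\A^M$, and they generate $\O(U)$ as an $\O(X)$-algebra.
\end{itemize}

The ring of functions on composable pairs of arrows is free over the ring $\O(R)$ of the first arrow, with basis the monomials $w'^\alpha$ of the second arrow. Additivity of $c_j$ says that
$$
\sum c_{j,\alpha}(w+w')^\alpha=c_j+\sum t^*(c_{j,\alpha})\,w'^\alpha .
$$
Comparing coefficients, we obtain
\begin{equation}\label{taylor}
t^*c_{j,\alpha}=\sum\nolimits_\gamma \binom{\alpha+\gamma}{\alpha}c_{j,\alpha+\gamma}\,w^\gamma\qquad(\alpha\neq0).
\end{equation}

\begin{prop}\label{chart}
Let $\X$ be admissible, and let $x$ be a point whose stabilizer $H$ has order $p^r$. Then $\X$ has a chart of rank $r$ around $x$.
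\end{prop}

\begin{proof}
{\it Step 1: normalization of $\phi$.} We may make a linear change of the $w_i$, provided we apply its Frobenius twist to $c_1,\ldots,c_n$ and $a_1,\ldots,a_n$. Hence we may assume that $w_1,\ldots,w_r$ is a basis of $\Hom(H,\Ga)$, and that $w_i|_H=0$ for $i>r$.

If $m_j(x)\neq0$ for some $j\in L_1$, then omitting $c_j$ and $f_j$ does not change $\B$ near the image of $x$. If $m_0(x)\neq0$, we may in the same way omit $c_i$ and $a_i$ for $i>r$, and count these $w_i$ among the $c_j$ with $j\notin L_1$. Thus we may assume that $m_j(x)=0$ for all $j\in L_1$, and that $m_0(x)=0$ if $n>r$.

Write $\X=[P/W]$, with $P\to S\times A$ smooth and equivariant. Locally, the algebraic space $P$ has a finite cover by an affine scheme, so we may assume it affine. Choose $y\in P$ over $x$ with $a_1(y)=\cdots=a_r(y)=0$. Let $T$ be the relative tangent space of $P\to S\times A$ at $y$; it is a projective $H$-module. Put $N=\dim W-r$.

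\smallskip
{\it Step 2: the slice.} The functions $a_1,\ldots,a_r$ cut out in the orbit $W/H$ of $y$ the subscheme $O=W_1/H$, where
$$
W_1=\{w_i^p=m_0(x)c_i,\ i\leq r\}\subset W .
$$
We claim that $O$ is smooth of dimension $N$. If $m_0(x)\neq0$, then $W_1$ itself is smooth. Otherwise $W_1=\alpha_p^r\times\Ga^N$, and $H$ projects isomorphically onto $\alpha_p^r$, so that $O\simeq\Ga^N$.

The $f_j$ are constant on $O$. For $i>r$, the function $a_i$ on $O$ is, up to a constant, the $p$-th power of $w_i$, and $w_i$ is a function on $W/H$. Hence $T_yO\subset T$. Since $W$ is commutative, we even have $T_yO\subset T^H$. Choose functions $h_1,\ldots,h_b$ on $P$, vanishing at $y$, whose differentials restrict to a basis of the dual of $T^H$, and such that $dh_1,\ldots,dh_N$ restrict to a basis of the dual of $T_yO$. Let
$$
U=\{a_1=\cdots=a_r=h_1=\cdots=h_N=0\}\subset P .
$$
Near $y$, this scheme meets the orbit in the reduced point $y$. Hence $U\to\X$ is quasi-finite and flat at $y$. After localizing on $X$ and shrinking $U$, we may assume that $U\to\X$ is finite, flat and surjective, with $y$ as the only point over $x$. Then $R=U\times_\X U$ is a closed subscheme of $U\times W$, with fiber $H$ over $y$. The coordinates of $W$ are cocycles. Condition a) holds after shrinking, by Nakayama's lemma. By (\ref{action}) we have $w_i^p=m_0c_i$ for $i\leq r$.

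\smallskip
{\it Step 3: the data of the chart.} We take $b$ cocycles $c_j$. The first $N$ are the coordinates of $W$ other than $w_1,\ldots,w_r$; for $j\in L_1$ we keep the given $f_j$ and $m_j$. The remaining ones are $t^*h_j-h_j$ for $N<j\leq b$; to these we attach the functions $h_j$ and the monomial $1$.

One correction is needed. For $r<i\leq n$, write $w_i=\sum_{\alpha\neq0} w_{i,\alpha}w^\alpha$. Then $w_{i,\alpha}(y)=0$, and $w_i^p=m_0d_i$ with
$$
d_i=\sum\nolimits_{\alpha\neq 0} w_{i,\alpha}^p\,m_0^{|\alpha|-1}c_1^{\alpha_1}\cdots c_r^{\alpha_r} .
$$
Hence $t^*a_i-a_i=m_0(d_i-c_i)$. As $m_0$ is not a zero divisor, $d_i-c_i$ is a cocycle. We replace $c_i$ by it, and attach to it the function $a_i$ and the monomial $m_0$. The coefficients of $d_i$ lie in ${\mathfrak m}_y^2$, so this changes the differentials of the $c_{i,\alpha}$ at $y$ only by a sign. Now b) holds.

\smallskip
{\it Step 4: condition c).} The number of functions in c) is
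$$
M=b(p^r-1)+(\dim A-r)+(b-N)=\dim T+\dim A-\dim W ,
$$
so that $\dim_yU=\dim S+M$. It therefore suffices to show that $U\to S\times\A^M$ is unramified at $y$. It is then \'etale at $y$, and the assertion on generators follows after shrinking from Nakayama's lemma, since $U\to X$ is finite with a single point over $x$.

Let $\xi\in U(k[\varepsilon])$ be a tangent vector at $y$ which maps to zero in $S\times \A^M$. Each coordinate of $A$ either vanishes on $U$ or is one of our functions $f_j$, so $\xi\in T$. The fiber $R_\xi\subset W_{k[\varepsilon]}$ of $s$ satisfies the equations $w_i^p=m_0c_i$, $i\leq r$, and the equations which express the other $N$ coordinates of $W$ in the basis $w^\alpha$. The coefficients of these equations do not depend on $\varepsilon$. Moreover these expressions are linear in $w_1,\ldots,w_r$, since a cocycle restricts to a homomorphism on $H$. The equations thus define a scheme of length $p^r$ over $k$, which must be $H$. Hence $R_\xi\subset H_{k[\varepsilon]}$, and equality holds because both are free of the same rank.

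It follows that $h_j(g\xi)=0$ for $j\leq N$ and the universal point $g$ of $H$. The same holds for $j>N$, because $h_j$ and all coefficients of $t^*h_j-h_j$ vanish on $\xi$. By (\ref{free}) we get $\xi=0$.
\end{proof}

\section{The weighted blow-up}

In this section and the next, $\X$ is admissible over $S$, and $q=p^r>1$ is the maximal order of a stabilizer of $\X$.

\subsection{The center}
A {\it filtration} is a decreasing sequence of ideals $I_n\subset\O_\X$, $n\geq 0$, with $I_0=\O_\X$ and $I_nI_{n'}\subset I_{n+n'}$. We call it {\it neutral} if the inertia of the relative spectrum of $\bigoplus I_n/I_{n+1}$ over $\X$ is finite locally free of rank $q$.

Near a point whose stabilizer has order less than $q$, the only neutral filtration is $I_n=\O_\X$. In a chart of rank $r$, the inertia in question is the closed subscheme $s=t$ of a groupoid of rank $q$. So there, neutrality means that
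\begin{equation}\label{neutral}
(t^*-s^*)(I_n)\subset I_{n+1}\O(R)\qquad\text{for all } n\geq0 .
\end{equation}

\begin{prop}\label{center}
There is a filtration $I_\bullet$ of $\O_\X$ which is the smallest neutral filtration over every \'etale open of $X$. In a chart of rank $r$, it is generated by the elements
\begin{equation}\label{gens}
c_{j,\alpha}\ \text{ in degree } |\alpha|-1\ \ (j\in J),\qquad m_jc_{j,\alpha}\ \text{ in degree } |\alpha|\ \ (j\in J_1).
\end{equation}
The points of $V(I_1)$ are those whose stabilizer has order $q$.
\end{prop}

\begin{proof}
By minimality, the local solutions will glue. So by Proposition \ref{chart} we may work in a chart of rank $r$. Let $I_n$ be the ideal generated by the products of elements (\ref{gens}) of total degree at least $n$. By (\ref{taylor}) and b), the operator $t^*-s^*$ raises the degree of each element (\ref{gens}), and it maps $f_j$ into $I_1\O(R)$. It kills $\O(X)$. Using c), we obtain (\ref{neutral}). In particular the ideals $I_n$ are invariant, and descend to $\X$.

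Let $I'_\bullet$ be any neutral filtration. By a), if $h\in I'_n$, then all coefficients of $t^*h-h$ lie in $I'_{n+1}$. For $h=f_j$ this gives $m_jc_{j,\epsilon_i}\in I'_1$. If $\alpha_i<p-1$, the coefficient of $w_i$ in $t^*c_{j,\alpha}$ is $(\alpha_i+1)c_{j,\alpha+\epsilon_i}$, and $\alpha_i+1$ is invertible. By induction on $|\alpha|$ we get $c_{j,\alpha}\in I'_{|\alpha|-1}$ and $m_jc_{j,\alpha}\in I'_{|\alpha|}$. Hence $I_n\subset I'_n$.

The same formulas show that $I_1$ is generated by the coefficients of the elements $t^*h-h$, $h\in\O(U)$. This gives the last assertion.
\end{proof}

\subsection{The modification}\label{modif}
Let $\beta$ be the coordinate on $\A^1$. Choose finitely many charts of rank $r$ which cover $V(I_1)$. By subdividing the fan, we find a projective birational toric morphism
$$
S'\longrightarrow S\times\A^1
$$
with $S'$ smooth and with the following property. For every monomial $m_j$, $j\in J_1$, of these charts, one of $m_j/\beta$ and $\beta/m_j$ is regular on each affine toric open subset of $S'$.

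Let $\bar\X'$ be the relative spectrum over $\X\times_SS'$ of the algebra
$$
\sum\nolimits_{n\geq0}\beta^{-n}I_n\,\O_{\X\times_SS'}\ \subset\ \O_{\X\times_SS'}[\beta^{-1}] .
$$
Let $\X'\subset\bar\X'$ be the complement of the common zero locus of the $\beta^{-n}I_n$, $n>0$. The group $\Gm$ acts on $\X'$ by scaling $\beta$.

If $S'$ is replaced by $S\times\A^1$, then $[\X'/\Gm]$ is the weighted blow-up of $I_\bullet$, presented through the extended Rees algebra as in [QR], [W]. Our stack $[\X'/\Gm]$ is closed in the pull-back of this blow-up along $[S'/\Gm]\to[S\times\A^1/\Gm]$. Hence it is proper over $\X$, with finite diagonal, and the induced morphism of coarse spaces is projective. Where $\beta\neq0$, the stack $\X'$ is the base change of $\X\setminus V(I_1)$.

Let us compute $\bar\X'$ over one of the chosen charts and an affine toric open subset of $S'$, which we again call $S'$. Put $n_j=\beta$ if $j\notin J_1$ or if $m_j/\beta$ is regular, and $n_j=m_j$ otherwise. Put
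$$
c'_{j,\alpha}=n_j\beta^{-|\alpha|}c_{j,\alpha}\ ,\qquad m'_j=m_j/n_j\ \ (j\in J_1),\qquad m'_0=\beta^{p-1}m_0 .
$$
Our algebra is generated by the elements
\begin{equation}\label{newgens}
\beta^{1-|\alpha|}c_{j,\alpha}=(\beta/n_j)\,c'_{j,\alpha}\ ,\qquad \beta^{-|\alpha|}m_jc_{j,\alpha}=m'_j\,c'_{j,\alpha} .
\end{equation}
The factors $\beta/n_j$ and $m'_j$ are regular, and for each $j$ one of them is $1$. So the algebra is generated by the $c'_{j,\alpha}$. Therefore the pull-back $U'$ of $U$ to $\bar\X'$ is
$$
U'=U\times_{S\times\A^M}(S'\times\A^M) ,
$$
where the second affine space has the coordinates $c'_{j,\alpha}$ and $f_j$. Indeed, this fiber product is \'etale over $S'\times\A^M$, hence has no $\beta$-torsion. In particular $U'$ is smooth over $S'$. We have $\bar\X'=[U'/R']$ over our chart, where $\O(R')$ is free over $\O(U')$ with basis $w^\alpha$.

\section{Contraction of the stabilizers}

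\subsection{The new groupoid}\label{newgr}
We keep the notation of \S\ref{modif}. Consider the cocycles
$$
v_i=\beta w_i\ ,\qquad c'_j=n_jc_j=\sum c'_{j,\alpha}v^\alpha
$$
on $R'$. Since $n_i=\beta$ for $i\leq r$, condition b) and (\ref{taylor}) become
\begin{equation}\label{newformulas}
\begin{gathered}
v_i^p=m'_0c'_i\ ,\qquad t^*f_j=f_j+m'_jc'_j\ ,\\
t^*c'_{j,\alpha}=\sum\nolimits_\gamma\binom{\alpha+\gamma}{\alpha}c'_{j,\alpha+\gamma}\,v^\gamma .
\end{gathered}
\end{equation}
Let $B\subset\O(R')$ be the $\O(U')$-subalgebra generated by the $v_i$. It is a finite module. The $v^\alpha$ span $B[\beta^{-1}]$. They also span $B/\beta B$, since $v_i^p\in\beta B$. Hence they form a basis of $B$, and
\begin{equation}\label{modbeta}
B/\beta B=\big(\O(U')/\beta\big)[v_1,\ldots,v_r]/(v_1^p,\ldots,v_r^p) .
\end{equation}
By c), the ring $\O(U')$ is generated by invariant functions, the $c'_{j,\alpha}$ and the $f_j$. So (\ref{newformulas}) shows that $t^*\O(U')\subset B$. Inversion of arrows maps $v$ to $-v$, and composition maps $v$ to $v\otimes1+1\otimes v$. It follows that $R''=\Spec B$ is a finite flat groupoid on $U'$; the axioms can be checked after inverting $\beta$. We obtain a morphism
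$$
\pi:[U'/R']\longrightarrow[U'/R'']
$$
of stacks which are smooth over $S'$. It is an isomorphism where $\beta\neq0$, and it induces an isomorphism on coarse spaces.

\subsection{Independence of the chart}
The next lemma describes the target of $\pi$ without reference to a chart. It holds, with the same proof, after any \'etale base change on the coarse space.

\begin{lemma}\label{descent}
A vector bundle $\V$ on $[U'/R']$ is a pull-back under $\pi$ if and only if the inertia acts trivially on the restriction of $\V$ to $\beta=0$.
\end{lemma}

\begin{proof}
Modulo $\beta$, the morphism $R'\to R''$ factors through the unit section. Hence $s=t$ on $R'$ modulo $\beta$, and the condition is necessary.

For the converse, note that an action of $R''$ on $\V|_{U'}$ which induces the given action of $R'$ is unique if it exists. So we may localize on the coarse space and assume that $\V|_{U'}$ is free. The action of $R'$ is then an invertible matrix $\rho=\sum\rho_\alpha w^\alpha$, where the $\rho_\alpha$ have entries in $\O(U')$ and $\rho_0=1$. By hypothesis $\rho_{\epsilon_i}=\beta C_i$ for matrices $C_i$ over $\O(U')$. The compatibility of $\rho$ with composition reads
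$$
\sum\rho_\alpha(w+w')^\alpha=\Big(\sum t^*(\rho_\alpha)\,w'^\alpha\Big)\cdot\rho .
$$
The coefficient of $w'_i$ gives $\partial\rho/\partial w_i=\beta\,t^*(C_i)\,\rho$, where we differentiate the expansion in the basis $w^\alpha$.

Let $e\geq0$ be minimal such that $\sigma=\beta^e\rho$ has entries in $B$. Then
$$
\partial\sigma/\partial v_i=t^*(C_i)\,\sigma
$$
is an identity of matrices over $B$. Suppose that $e>0$. The image $\bar\sigma$ of $\sigma$ over the graded ring (\ref{modbeta}) is non-zero, by minimality, and its constant term vanishes. By our identity, all partial derivatives of the homogeneous part of lowest degree of $\bar\sigma$ are zero. This is impossible, since this part has positive degree and all its exponents are less than $p$.

Hence $\rho$ has entries in $B$. Its determinant is a unit in the finite extension $\O(R')$ of $B$, hence in $B$. The identities which make $\rho$ an action of $R''$ hold after inverting $\beta$, and so they hold.
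\end{proof}

\begin{prop}\label{glue}
The morphisms $\pi$ glue to a morphism $\X'\to\X''$, where $\X''$ is a stack with finite diagonal, smooth over $S'$, with the same coarse space as $\X'$. It is an isomorphism where $\beta\neq0$.

If a torus $D$ acts on $\X$, compatibly with an action on $S$ through the torus of $S$, then $D\times\Gm$ acts on $\X'$ and on $\X''$.
\end{prop}

\begin{proof}
Consider two morphisms $\pi_i:\X'\to\Y_i$, $i=1,2$, which come from charts and are defined over the same affine \'etale open of the coarse space of $\X'$. Let $\V_1$ be the direct image of the structure sheaf under the finite flat cover of $\Y_1$ given by its presentation. The stabilizers act faithfully on the fibers of $\V_1$. Its frame bundle $P_1$ is therefore an algebraic space. It has a finite cover by an affine scheme, so it is affine.

By Lemma \ref{descent}, applied to both charts, we have $\pi_1^*\V_1=\pi_2^*\V_2$ for a vector bundle $\V_2$ on $\Y_2$. Let $P_2$ and $P'$ be the frame bundles of $\V_2$ and of $\pi_2^*\V_2$. These stacks are presented by two flat groupoids on the same smooth scheme, which agree where $\beta\neq0$. So they have the same global functions. As $P_1$ is affine, the morphism $P'\to P_1$ factors through $P_2$, equivariantly for the general linear group. This yields a morphism $\Y_2\to\Y_1$ which extends the identity of the locus $\beta\neq0$. By symmetry there is also such a morphism $\Y_1\to\Y_2$.

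Given two morphisms from a normal stack to a stack with finite diagonal, an isomorphism between them over a dense open substack extends uniquely, since it is a section of a finite morphism. Hence our two morphisms are mutually inverse, and they satisfy the compatibilities needed for gluing.

For the last assertion, apply the construction to $\X\times D$ over $S\times D$, using product charts. The filtration of Proposition \ref{center} is intrinsic, so it is preserved by the automorphism of $\X\times D$ defined by the action. Hence $D\times\Gm$ acts on $\X'$. The comparison just made uses only the property in Lemma \ref{descent}. It therefore shows that every automorphism of $\X'\times D\times\Gm$ which preserves the divisor $\beta=0$ descends to $\X''\times D\times\Gm$. This gives the action on $\X''$.
\end{proof}

\subsection{The inductive step}

\begin{prop}\label{step}
The stack $\X''$ is admissible over $S'$, and all its stabilizers have order less than $q$.
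\end{prop}

\begin{proof}
Where $\beta\neq0$, the stack $\X''$ is a base change of $\X\setminus V(I_1)$, and both assertions are clear. So let $u\in U'$ lie over a point of $\X''$ with $\beta=0$. By (\ref{modbeta}), the functions $v_i$ identify the fiber $R''_u$ of $s$ with $\alpha_p^r$. Since they are cocycles, they identify the stabilizer $H$ with a subgroup scheme of $\alpha_p^r$.

By the definition of $\X'$, one of the elements (\ref{newgens}) of positive degree is non-zero at $u$. Thus either $c'_{j,\alpha}(u)\neq0$ for some $|\alpha|\geq2$, or $m'_jc'_{j,\alpha}(u)\neq0$ for some $j\in J_1$. In the first case choose $i$ with $\alpha_i>0$; by (\ref{newformulas}) the function $t^*c'_{j,\alpha-\epsilon_i}$ is not constant on $R''_u$. In the second case $t^*f_j$ is not constant on $R''_u$. In both cases $H\neq R''_u$, so $H$ has order less than $q$.

It remains to construct $\phi$. Form $W$, $A$ and $\B$ as in (\ref{action}), with $n=r$, $L=J$, $L_1=J_1$ and the monomials $m'_0$, $m'_j$. Let $\Pi$ be the span of the monomials $v^\alpha$ in a polynomial ring $k[v_1,\ldots,v_r]$. It is stable under translations. Put
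$$
P=S'\times A\times\Pi^J ,
$$
and let $(e,z)\in\Ga^r\times\Ga^J=W$ act on the last factor by $g_j(v)\mapsto g_j(v+e)-z_j$. Let $U_0\subset P$ be defined by the $\dim W$ equations $a_i=0$ and $g_j(0)=0$. The remaining coefficients of the $g_j$, together with the $f_j$, identify $U_0$ with $S'\times\A^M$. The groupoid $R_0$ induced on $U_0$ is defined in $U_0\times W$ by
$$
z_j=g_j(e)\ ,\qquad e_i^p=m'_0\,g_i(e) .
$$
By (\ref{newformulas}), the \'etale morphism $U'\to U_0$ extends to a morphism of groupoids $R''\to R_0$, given by $(e,z)=(v,c')$.

Since $m'_0(u)=0$, the fiber of $R_0$ over the image of $u$ is $\alpha_p^r$. Hence $U_0\to[P/W]$ is flat at this point. Moreover, the closed immersion $R''\to U'\times_{U_0}R_0$ is an isomorphism on the fibers over $u$. As $R''$ is flat over $U'$, it is an open immersion near this fiber. The same is then true of $R''\to U'\times_{[P/W]}U'$, because $U'\to U_0$ is \'etale. Thus, near our point, the morphism $\X''\to[P/W]$ is flat and its diagonal is an open immersion. In other words, it is representable and \'etale.

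Let $\phi$ be its composition with the projection $[P/W]\to\B$. Then $\phi$ is smooth and representable, with relative tangent space $\Pi^J$. The group $H$ acts on $\Pi$ through the translation action of $\alpha_p^r$, for which $\Pi\simeq\O(\alpha_p^r)$. This gives condition i) of Definition \ref{adm}. Condition ii) holds because $H\subset\alpha_p^r$.
\end{proof}

\begin{example}
Let $p$ be odd, and let $\X$ be the stack of monic polynomials of degree $p$ modulo translation. The polynomials $x^p-\sum_{i=1}^{p-1}\gamma_ix^i$ form a chart of rank $1$ with $S=\Spec k$ and $J=\{1\}$. The groupoid is given by $w^p=\sum \gamma_iw^i$, and $\gamma_i$ has degree $i-1$. Put $\gamma_i=\beta^{i-1}\gamma'_i$. The new groupoid is
$$
v^p=\beta^{p-1}\sum \gamma'_iv^i .
$$
On $\beta=0$ it is the action of $\alpha_p$ by translation on the polynomials $\sum \gamma'_iv^i$ modulo constants. This action is free away from the linear polynomials, which have been removed. So in this case one step suffices.
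\end{example}

\section{Proof of the main theorem}

\subsection{An auxiliary vector bundle}
Let $G$, $Y$ and $X$ be as in Theorem \ref{thmA}. We may assume that $\dim Y>0$. The morphism $[Y/G]\to BG$ satisfies condition i) of Definition \ref{adm}, but there may be too few coordinates on $G$ for condition ii). We remedy this by passing to a vector bundle.

Choose $N$ such that all stabilizers $G_y$ have order at most $p^N$. Let $\X_0$ be the total space of the vector bundle
$$
\big({\mathcal E}nd(T_Y)/\O_Y\cdot{\rm id}\big)^{\oplus N}
$$
on $[Y/G]$. Its coarse space $X_0$ is affine over $X$.

\begin{lemma}
The stack $\X_0$ is admissible over $S_0=\Spec k$.
\end{lemma}

\begin{proof}
We have $\X_0=[P/W]$, where $P$ is the total space of ${\mathcal E}nd(T_Y)^{\oplus N}$ over $Y$ and $W=G\times\Ga^N$. The second factor acts by adding multiples of the identity. The stabilizer $H$ of a point of $P$ over $y\in Y$ injects into $G_y$. The tangent space of $P$ at this point is an extension of $T_yY$ by ${\rm End}(T_yY)^N$, hence is a projective $H$-module.

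Since $H$ injects into $G$, every homomorphism $H\to\Ga^N$ extends to $G$. After a change of coordinates $(g,z)\mapsto(g,z+\psi(g))$ on $W$, with a suitable homomorphism $\psi:G\to\Ga^N$, the coordinates of $W$ therefore span $\Hom(H,\Ga)$. Finally, $BW$ is isomorphic to the stack $\B$ with $n=\dim W$, $L=\{1,\ldots,n\}$ and $m_0=1$, in such a way that the coordinates of $W$ become the $w_i$.
\end{proof}

\subsection{The iteration}\label{iteration}
Define $\X_{i+1}=\X_i''$ and $S_{i+1}=S_i'$. By Proposition \ref{step}, after finitely many steps we reach a stack $\X_l$ with trivial stabilizers. All coarse spaces $X_i$ are schemes, so $\X_l=X_l$ is a scheme, smooth over $S_l$.

Let $T_i=\Gm^i$ be the torus of $S_i$. It acts on $\X_i$ by Proposition \ref{glue}. We claim that this action is proper, and that $X_i/T_i$ is projective over $X_0$. By \S\ref{modif}, the claim for $\X_i$ implies the corresponding claim for the action of $T_{i+1}$ on $\X'_i$. Now $\X_i'$ and $\X_{i+1}$ have the same coarse space, and properness of the action can be tested on the coarse space. The claim follows by induction.

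Put $T=T_l$. The inverse image of $T\subset S_l$ in $X_l$ is $X_0^\circ\times T$, where $X_0^\circ$ is the locus of $\X_0$ with trivial stabilizers. This is also the whole inverse image of $X_0^\circ$.

Next we remove the vector bundle. The homotheties of $\X_0$ induce an action of $\Gm$ on $X_l$ over $S_l$, which commutes with $T$. Its fixed point scheme is closed, and it is smooth over $S_l$ because $\Gm$ is linearly reductive, cf. [CGP], A.8.10. Over $X^\circ$, this fixed point scheme is $X^\circ\times T$, embedded by the zero section. The closure $\tilde X$ of $X^\circ\times T$ is therefore a connected component of the fixed point scheme. In particular $\tilde X$ is smooth over $S_l$.

The scheme $\tilde X$ lies over the zero section $X\subset X_0$. Hence $\tilde X/T\to X$ is projective, and it is an isomorphism over $X^\circ$. The complement of $X^\circ\times T$ in $\tilde X$ is the inverse image of the toric boundary of $S_l$, so it is a divisor with simple normal crossings.

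\subsection{The remaining stabilizers}
We use the following theorem of Bergh, [B], Theorem 1.2.
\smallskip

{\it Let ${\mathcal Z}$ be a smooth stack over $k$ with finite inertia and diagonalizable stabilizers, equipped with a divisor with simple normal crossings. There is a sequence ${\mathcal Z}'\to{\mathcal Z}$ of blow-ups in smooth centers and root constructions along smooth divisors, such that the coarse space of ${\mathcal Z}'$ is smooth, and such that the transform of the given divisor, together with the exceptional divisors, maps to a divisor with simple normal crossings on it. The sequence is functorial for smooth stabilizer preserving morphisms.}
\smallskip

We apply this to ${\mathcal Z}=[\tilde X/T]$ and its boundary, and let $X^{\rm reg}$ be the coarse space of ${\mathcal Z}'$. It is projective over $\tilde X/T$, hence over $X$. By functoriality nothing is modified over $X^\circ$. This proves Theorem \ref{thmA}. \qed

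\begin{cor}\label{torus}
In the situation of Theorem \ref{thmA}, let a torus $D$ act on $[Y/G]$, and let $D_0\subset D$ be a closed subgroup scheme which acts properly on $X$. Then $X/D_0$ has a projective resolution.
\end{cor}

\begin{proof}
Here we understand that $D$ acts compatibly on $Y$ and $G$, so that it acts on $\X_0$. By Proposition \ref{glue} it acts on $\tilde X$, commuting with $T$. The stack $[\tilde X/T\times D_0]$ is smooth, with finite diagonal and diagonalizable stabilizers. Its coarse space is projective and birational over $X/D_0$. We conclude by Bergh's theorem.
\end{proof}

\section{The case of the symmetric group}

\subsection{Hilbert schemes}
Let $d\in\{1,2\}$ and $n\geq3$, and let $G=\Ga^d$ act on $\A^d$ by translations. The Hilbert scheme $Y={\rm Hilb}^n(\A^d)$ is a smooth variety, projective and birational over ${\rm Sym}^n(\A^d)$, cf. [F]. For $d=1$, both are the space of monic polynomials of degree $n$.

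\begin{lemma}\label{hilb}
The action of $G$ on $Y$ satisfies the hypotheses of Theorem \ref{thmA}. The quotient is projective and birational over $\ft^{\oplus d}/S_n$, and equal to it for $d=1$.
\end{lemma}

\begin{proof}
The action on $(\A^d)^n$ is free and proper, with quotient $\ft^{\oplus d}$. Hence the actions on ${\rm Sym}^n(\A^d)$ and on $Y$ are proper, and the quotient of ${\rm Sym}^n(\A^d)$ is $\ft^{\oplus d}/S_n$. A power of the determinant of the tautological bundle descends to a relatively ample line bundle on $Y/G$. Since $S_n$ acts faithfully on $\ft$ for $n\geq3$, the action of $G$ is generically free.

Let $Z\subset\A^d$ be a point of $Y$, with ideal $I_Z$ and stabilizer $H$. Its tangent space is the space of sections of the $H$-equivariant sheaf ${\mathcal H}om(I_Z,\O_Z)$, which has finite length. Since $\A^d\to\A^d/H$ is an $H$-torsor, this sheaf is the pull-back of a sheaf of finite length on $\A^d/H$. It is therefore a successive extension of structure sheaves of $H$-orbits. The sections of each of these form a copy of $\O(H)$, so $T_ZY$ is projective.
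\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Part b) follows from Lemma \ref{hilb} with $d=2$ and Theorem \ref{thmA}. For part a), let $d=1$ and $X=\ft/S_n$. As $X^\circ$ is smooth, it suffices to show that $X\setminus X^\circ$ is irreducible of dimension $n/p$, and that $X$ is singular at its generic point.

A non-trivial finite subgroup scheme of $\Ga$ contains one of order $p$, which is the kernel of $x^p-cx$ for some $c\in k$. The polynomials with non-trivial stabilizer are thus those of the form $F(x^p-cx)$, with $F$ monic of degree $n/p$. They form an irreducible set whose general member has distinct roots. It follows that $X\setminus X^\circ$ is the image of the fixed space $\ft^\sigma$, where $\sigma$ is a product of $n/p$ disjoint $p$-cycles. This space consists of the classes of those $x\in k^n$ for which $\sigma x-x$ is a multiple of $(1,\ldots,1)$. It has dimension $n/p$.

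Let $\Gamma\subset S_n$ be the stabilizer of a general point of $\ft^\sigma$. It acts on the $n$ distinct roots by translations, so each of its non-trivial elements is conjugate to $\sigma$. For $n\geq5$ the fixed space of such an element has codimension $n-1-n/p\geq2$. Hence $\ft\to\ft/\Gamma$ is ramified at our point, but is unramified in codimension one. By purity of the branch locus, $\ft/\Gamma$ is singular at the image of this point. Since $\ft/\Gamma\to X$ is \'etale there, so is $X$. \qed

\subsection{Proof of Theorem \ref{thmC}}
Let $D=\Gm$ act on the space $Y$ of monic polynomials by $g(x)\mapsto\lambda^{-n}g(\lambda x)$. This action normalizes the translations. It induces on $\ft/S_n$ the action by homotheties, which is proper away from the origin. Part a) follows from Corollary \ref{torus}, applied with $D_0=D$ to the complement in $Y$ of the orbit of $x^n$.

For b), every polynomial map $f$ of degree $n$ is conjugate to a monic one, and the conjugations which preserve monic maps form the group scheme $\Ga\rtimes\mu_{n-1}$. Put $g(x)=f(x)-x$. Conjugation of $f$ by a translation translates $g$, and conjugation by $\lambda\in\mu_{n-1}$ is the action of $\lambda\in D$ on $g$. The moduli space is therefore $(\ft/S_n)/\mu_{n-1}$, and Corollary \ref{torus} applies with $D_0=\mu_{n-1}$. \qed

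\end{document}
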